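\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\End}{\operatorname{End}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\perm}{\operatorname{perm}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\bc}{\mathbb{C}}
\newcommand{\fp}{\mathsf{p}}
\newcommand{\cx}{\mathcal{X}}
\newcommand{\cy}{\mathcal{Y}}

\begin{document}

\title[Non-normality of two orbit closures]{An elementary proof of the
non-normality of the orbit closures of determinants and padded permanents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $E$ be the space of complex $m\times m$ matrices $X=(x_{i,j})$, of
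dimension $N:=m^2$, and let $Q:=S^m(E^*)$ be the space of forms of degree $m$
on $E$. We are concerned with two points of $Q$. One is the determinant. The
other, defined for $n<m$, is the padded permanent
\[\fp(X):=x_{1,1}^{m-n}\perm (X^o),\]
where $X^o$ is the lower right $n\times n$ block of $X$. The group $G:=\GL(E)$
acts on $Q$ by substitution, the orbit of $f$ being $\{f\circ g: g\in G\}$.
Write $\cx^o,\cy^o$ for the orbits of $\det,\fp$, and $\cx,\cy$ for their
closures. These closures are irreducible cones. As $G$ is dense in $\End E$,
we have $\det\circ\, g\in\cx$ and $\fp\circ g\in\cy$ for every $g\in\End E$.

Mulmuley--Sohoni [MS] proposed to attack Valiant's permanent versus
determinant problem by comparing the rings $\bc[\cx]$ and $\bc[\cy]$. A basic
obstacle was found by Kumar [Ku, Theorems 3.8 and 8.4]: {\em the variety $\cx$
is not normal for $m\geq 3$, and the variety $\cy$ is not normal for
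$n\geq 3$, $m\geq 2n$.} We give short proofs of both assertions
(cf.\ Theorems~\ref{det} and~\ref{per}). The second proof works for all
$m>n\geq 2$.

Kumar's proof for $\cx$ (see also the exposition in [L]) combines Frobenius'
description of the isotropy of $\det$, Kempf's criterion for an orbit to be
closed, the quotient $\cx/\!/\SL(E)$, and Howe's theorem [Ho] that $Q$ has no
invariants of small positive degree. B\"urgisser--Ikenmeyer [BI] streamlined it
and extended it to other forms with closed $\SL$-orbit. Their version still
needs the isotropy, the closedness of the orbit and the degree bound for
invariants. Kumar's proof for $\cy$ computes several isotropy groups,
constructs a partial desingularization, and decomposes its ring of functions
by the Borel--Weil theorem and a branching law.

Our proofs use no isotropy computation, no stability and no representation
theory. For $\cx$, we work with the function
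$\det\circ\, g\mapsto\Delta(g)^2$, where $\Delta(g)$ is the determinant of the
operator $g$ on $E$. This function, and the idea that its degree is too small
for it to be a polynomial, come from [Ku] and [BI]. Our observation is that
the Hessian gives a formula for it. The formula shows at once that the
function is well defined and that it is regular on all of $\cx\setminus\{0\}$.
As a by-product, $\cx$ is not Cohen--Macaulay (cf.\ Corollary~\ref{depth}).
The Hessian identity itself is classical and is usually attributed to
B.~Segre. The divisibility of Hessian minors by the form was used by
Landsberg--Manivel--Ressayre [LMR] to find equations of $\cx$.

For $\cy$, we note that the slope of the linear factor of $f\in\cy^o$ is a
root of a monic polynomial. On a normal variety it would therefore be regular.
But it moves to first order along a curve on which $f$ is stationary to first
order. Separating off the linear factor is also the idea behind
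[Ku, Proposition 6.3] and [KL, Proposition 1.8]. The curve is the familiar one
in which two roots of a binary form collide (cf.\ [C]).

We quote two textbook facts, one for each theorem.
\begin{enumerate}
\item[(A)] On a normal variety, a regular function defined outside a closed
subset of codimension at least $2$ extends to a regular function on the whole
variety (cf.\ [H, Chap.~II, Proposition 6.3A]).
\item[(B)] An orbit of a complex algebraic group is open in its closure. A
function on an open subset of the orbit is regular if its pull-back under the
orbit map is regular (cf.\ [B, Proposition 6.7]).
\end{enumerate}

\section{Two lemmas on determinants}

Order the matrix entries so as to identify $E$ with $\bc^N$, and $\End E$ with
the space of $N\times N$ matrices $g=(g_{i,j})$. For $f\in Q$ and $X\in E$,
let $H_f(X)$ be the determinant of the $N\times N$ matrix of second partial
derivatives of $f$ at $X$. For fixed $X$, it is a homogeneous polynomial of
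degree $N$ in $f$. By the chain rule,
\begin{equation}\label{chain}
H_{f\circ g}(X)=\Delta(g)^2\,H_f(gX).
\end{equation}

\begin{lemma}\label{hessian}
Let $m\geq 2$ and $r:=m^2-2m$. There is a constant $c\neq 0$ such that, for
any $g\in\End E$, the form $f=\det\circ\, g$ satisfies
\[H_f=c\,\Delta(g)^2f^{\,r}.\]
\end{lemma}

\begin{proof}
Put $c:=H_{\det}(I)$. Left multiplication by an invertible $A\in E$ is an
operator on $E$ of determinant $(\det A)^m$, and it multiplies the form $\det$
by the scalar $\det A$. So \eqref{chain}, taken at $X=I$, reads
\[(\det A)^{N}c=(\det A)^{2m}H_{\det}(A).\]
Hence $H_{\det}=c\,{\det}^r$, and the stated identity follows from
\eqref{chain}.

The second derivative of $\det$ at $I$ is the bilinear form
$(A,B)\mapsto \tr A\,\tr B-\tr(AB)$. Any $A$ in its kernel satisfies
$A=(\tr A)I$. Taking traces gives $(m-1)\tr A=0$, and so $A=0$. Thus
$c\neq0$.
\end{proof}

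The next lemma takes the place of Howe's theorem. Its proof is an instance of
Cayley's classical $\Omega$-process.

\begin{lemma}\label{omega}
Let $f\in Q$, and let $\Phi$ be a homogeneous polynomial on $Q$ of degree
$d<N$. Then the polynomial $g\mapsto\Phi(f\circ g)$ on $\End E$ is not equal
to $\Delta^2$.
\end{lemma}

\begin{proof}
Consider the differential operator $\Omega:=\det(\partial/\partial g_{i,j})$.
Write $\Delta^2=\sum_\alpha c_\alpha g^\alpha$. The $c_\alpha$ are integers
and the monomials $g^\alpha$ all have the same degree. Since
$\Omega^2=\sum_\alpha c_\alpha\partial^\alpha$, we get
\[\Omega^2(\Delta^2)=\sum_\alpha \alpha!\,c_\alpha^2>0.\]
So it is enough to show that $\Omega$ annihilates $\Phi(f\circ g)$.

The evaluations at points of $E$ span $Q^*$. Hence $\Phi(f\circ g)$ is a
linear combination of products
\[P(g)=f(gX_1)\cdots f(gX_d),\qquad X_1,\dots,X_d\in E.\]
Fix such a product. As $d<N$, there is a row vector $\xi$, with some entry
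$\xi_l\neq0$, which annihilates $X_1,\dots,X_d\in\bc^N$. Adding a multiple of
$\xi$ to a row of $g$ does not change $P(g)$. Therefore each of the operators
$D_i:=\sum_j\xi_j\,\partial/\partial g_{i,j}$ annihilates $P$. Now
$\xi_l\Omega$ is the determinant of the matrix $(\partial/\partial g_{i,j})$
with its $l$-th column replaced by $D_1,\dots,D_N$. Expanding along this
column, we get $\Omega P=0$.
\end{proof}

\section{Non-normality of $\cx$}

In this section $m\geq3$.

\begin{proposition}\label{phi}
There is a regular function $\phi$ on $\cx\setminus\{0\}$ such that
$\phi(\det\circ\, g)=\Delta(g)^2$ for all $g\in G$.
\end{proposition}

\begin{proof}
As $X$ runs over $E$, the open sets $U_X:=\{f\in\cx: f(X)\neq0\}$ cover
$\cx\setminus\{0\}$. On $U_X$ we have the regular function
\begin{equation}\label{formula}
f\mapsto\frac{H_f(X)}{c\,f(X)^r}.
\end{equation}
By Lemma~\ref{hessian}, its value at $\det\circ\, g\in U_X$ is $\Delta(g)^2$,
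which does not depend on $X$. Since $\cx^o$ is dense, these functions agree on
the overlaps and so define $\phi$.
\end{proof}

\begin{theorem}\label{det}
The variety $\cx$ is not normal for any $m\geq3$.
\end{theorem}

\begin{proof}
The irreducible cone $\cx$ contains the non-proportional forms $\det$ and
$x_{1,1}^m$, so the origin has codimension at least $2$ in it. By (A), it
suffices to show that $\phi$ has no regular extension to $\cx$.

Such an extension would be the restriction of a polynomial
$\Phi=\sum_d\Phi_d$ on $Q$, with $\Phi_d$ homogeneous of degree $d$. Then
$\sum_d\Phi_d(\det\circ\, g)=\Delta(g)^2$ identically in $g$. The $d$-th term
on the left is homogeneous of degree $md$ in $g$, and the right side is
homogeneous of degree $2m^2$. Hence
\[\Phi_{2m}(\det\circ\, g)=\Delta(g)^2.\]
Since $2m<m^2=N$, this contradicts Lemma~\ref{omega}.
\end{proof}

The same argument gives a little more.

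\begin{corollary}\label{depth}
For $m\geq3$, the local ring $(R,\mathfrak m)$ of $\cx$ at $0$ has depth one.
In particular, $\cx$ is not Cohen--Macaulay.
\end{corollary}

\begin{proof}
We have just seen that $\phi\notin R$. The ideal $\mathfrak m$ is generated by
finitely many evaluations $f\mapsto f(X)$, so \eqref{formula} gives
$\mathfrak m^s\phi\subset R$ for some $s$. Suppose that $a,b\in\mathfrak m$
form a regular sequence. Then so do $a^s,b^s$. The relation
$b^s(a^s\phi)=a^s(b^s\phi)$ now forces $a^s\phi\in a^sR$, i.e., $\phi\in R$, a
contradiction. As $R$ is a domain of dimension at least $2$, both assertions
follow.
\end{proof}

\section{Non-normality of $\cy$}

In this section $m>n\geq2$, and we put $k:=m-n$.

\begin{lemma}\label{factor}
For $g\in G$, the only linear factor of $\fp\circ g$, up to a scalar, is
$X\mapsto(gX)_{1,1}$.
\end{lemma}

\begin{proof}
We need to show that $\perm(X^o)$ has no linear factor. This polynomial is
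homogeneous in the variables of each row of $X$, and in those of each column.
Its factors inherit this property, so a linear factor would be a multiple of a
single variable. But the monomials given by the identity permutation and by an
$n$-cycle have no variable in common.
\end{proof}

Fix $A,B\in E$ and $u,v\in E^*$ with $u(A)=v(B)=1$ and $u(B)=v(A)=0$. Let $U$
be the nonempty affine open set $\{f\in\cy: f(A)\neq0\}$. For
$f\in U\cap\cy^o$, define
\[\rho(f):=\ell(B)/\ell(A),\quad\text{where $\ell$ is a linear factor of $f$}.\]
Here $\ell(A)\neq0$ because $f(A)\neq0$. By Lemma~\ref{factor}, the ratio does
not depend on the choice of $\ell$.

\begin{proposition}\label{rho}
The function $\rho$ is a rational function on $U$, and it is integral over
$\bc[U]$.
\end{proposition}

\begin{proof}
For $g\in G$ with $\fp(gA)\neq0$, we have
\begin{equation}\label{pull}
\rho(\fp\circ g)=(gB)_{1,1}/(gA)_{1,1},
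\end{equation}
which is regular in $g$. By (B), $\rho$ is regular on the dense open subset
$U\cap\cy^o$ of $U$. The form $\ell$ vanishes at $\rho(f)A-B$, and hence so
does $f$. Thus $\rho$ is a root of $f(TA-B)/f(A)$, which is a monic polynomial
in $T$ with coefficients in $\bc[U]$.
\end{proof}

\begin{theorem}\label{per}
The variety $\cy$ is not normal for any $m>n\geq2$.
\end{theorem}

\begin{proof}
Suppose that it is normal. Then $\rho\in\bc[U]$ by Proposition~\ref{rho}. So
$\rho$ is the restriction of a regular function $\Psi$ on the open subset
$\{f\in Q: f(A)\neq0\}$ of the vector space $Q$. By \eqref{pull} and the
density of $G$ in $\End E$,
\begin{equation}\label{end}
\Psi(\fp\circ g)=(gB)_{1,1}/(gA)_{1,1}
\quad\text{for all $g\in\End E$ with $\fp(gA)\neq0$}.
\end{equation}
For $t\in\bc$, let $g_t\in\End E$ send $X$ to the diagonal matrix whose first
$k$ diagonal entries are $(u+ntv)(X)$ and whose last $n$ are $(u-ktv)(X)$.
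Then $\fp(g_tA)=1$, and \eqref{end} gives
\[\Psi(\fp\circ g_t)=nt.\]
On the other hand,
\[\fp\circ g_t=(u+ntv)^k(u-ktv)^n=u^m+O(t^2).\]
By the chain rule, the derivative of $\Psi(\fp\circ g_t)$ at $t=0$ is zero.
This is a contradiction.
\end{proof}

\begin{remark}
(a) The range $m\geq 2n$ and the numbering that we quote from [Ku] are those
of the 2010 preprint. As far as we recall, the journal version allows all
$m>n\geq3$, so we claim no priority for the larger range in
Theorem~\ref{per}.

(b) It is noted in passing in [Ku, Theorem 4.5] that the argument given there
for $\cx$ also applies to the unpadded permanent. We do not reprove that side
result, since Lemma~\ref{hessian} is special to the determinant.
\end{remark}

\end{document}
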